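\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsfonts}
\usepackage{hyperref}
\usepackage[a4paper, margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wn}[1]{\|#1\|_{L^1\to L^{1,\infty}}}

\begin{document}
\title[Weak type bounds for martingale projections]{Sharp weak type $(1,1)$ bounds for projections of martingale transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B20; Secondary 60G46, 42B25, 58J35, 60G51}
\keywords{Martingale transforms, weak type inequalities, dimension-free estimates, heat semigroup, L\'evy processes}

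\begin{abstract}
Let $T_A$ be the Gundy--Varopoulos projection of the martingale transform by a bounded matrix function $A(x,t)$, and let $S_A$ be its analogue for the heat semigroup. The $L^p$ norms of these operators are bounded independently of the dimension. We prove that the weak type $(1,1)$ norms are not, and we find their order of growth: on $\R^n$,
\[
    \sup_{\|A\|_\infty\leq1}\wn{T_A}
    \asymp
    \sup_{\|A\|_\infty\leq1}\wn{S_A}
    \asymp\sqrt n.
\]
The upper bound holds on every complete $n$-dimensional manifold with nonnegative Ricci curvature. For $T_A$ there is a dimension-free estimate on $L(\log L)^{1/2}$, and the exponent $1/2$ is optimal. For L\'evy processes the weak type inequality can fail altogether, already on the real line. The upper bounds come from an absorption estimate modelled on the perturbation theory of Schr\"odinger semigroups.
\end{abstract}

\maketitle

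\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $n$ with nonnegative Ricci curvature, for instance $M=\R^n$. Let $H_t=e^{t\Delta}$ and $P_t=e^{-t\sqrt{-\Delta}}$. A bounded matrix function $A(x,t)$ determines operators $S_A$ and $T_A$ by
\begin{align}
    \int_M S_Af\;g\,dx
    &=2\int_0^\infty\!\!\int_M A\nabla H_tf\cdot\nabla H_tg\,dx\,dt,
    \label{eq:S}\\
    \int_M T_Af\;g\,dx
    &=2\int_0^\infty\!\!\int_M A\nabla_{x,t}P_tf\cdot\nabla_{x,t}P_tg\,t\,dx\,dt.
    \label{eq:T}
\end{align}
They are called projections of martingale transforms. One composes an extension of $f$ with Brownian motion, transforms the resulting martingale by $A$, and conditions on the endpoint of the path. On $\R^n$, constant matrices give the Riesz transforms of the first and second order and the Beurling--Ahlfors operator.

This construction goes back to Gundy and Varopoulos~\cite{GV}. The operators $T_A$ were studied in~\cite{Ba86,BW}, and the operators $S_A$ in~\cite{BM,BBa}. Analogues for L\'evy processes were introduced by Ba\~nuelos and Bogdan~\cite{BBo} and by Applebaum and Ba\~nuelos~\cite{AB}. In all these cases Burkholder's inequalities~\cite{Bu} give $L^p$ bounds, $1<p<\infty$, which depend only on $p$ and on the supremum of the coefficient. The method also gives dimension-free estimates of $L\log L$ type; see~\cite{BO}.

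Martingale transforms are of weak type $(1,1)$ with an absolute constant, but conditional expectations are not bounded on $L^{1,\infty}$. It has therefore been a long-standing question whether the weak type inequality survives the projection; see the discussion in~\cite{Ba10,Pe}. Perlmutter~\cite{Pe} proved that a large class of projections on $\R^n$ are Calder\'on--Zygmund operators, which gives weak type bounds depending on $n$. A dimension-free bound for all $T_A$ would have answered Stein's question~\cite{St} about the Riesz transforms. That question was recently settled by Ouyang, Spector, and Stockdale~\cite{OSS} by means of an obstacle problem. The paper~\cite{BS} obtains weak type estimates for time-independent multipliers attached to L\'evy processes, and records that the problem for general martingale projections remains open.

In this paper we solve the problem. Theorem~\ref{theo:main} states that
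\[
    \wn{S_A}+\wn{T_A}\leq C\sqrt n\,\|A\|_\infty
\]
with an absolute constant $C$, and that on $\R^n$ the factor $\sqrt n$ cannot be improved for either operator, even for diagonal $A$. Thus the theorem of~\cite{OSS} does not extend to variable coefficients. Theorem~\ref{theo:Orlicz} gives the dimension-free substitute for $T_A$, in which $L^1$ is replaced by $L(\log L)^{1/2}$. Theorem~\ref{theo:Levy} provides a L\'evy process on $\R$ and a projection that is not of weak type $(1,1)$.

The upper bounds rest on an idea from the Hardy space theory of Schr\"odinger operators, which we take from the work of Hejna-{\L}y\.zwa~\cite{HL}; see also~\cite{DZ,DP}. If $K_t=e^{t(\Delta-V)}$ with $V\geq0$, the perturbation formula expresses $H_tf-K_tf$ through the absorbed mass $VK_sf$. The integral of this mass over space and all times is at most $\|f\|_1$. This allows one to sum, over all time scales, $L^1$ estimates for derivatives of the heat kernel that hold at a single scale. A weighted form of the bound controls absorption at distant points.

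Our problem contains no potential, so we introduce an absorption ourselves. If $u$ is the extension of $f\geq0$, then $(u-\lambda)_+$ evolves like a solution that is absorbed on the set $\{u\leq\lambda\}$. Lemmas~\ref{lem:absorption} and~\ref{lem:weighted} play the roles of Lemmas~5.1 and~5.2 of~\cite{HL}. They show that essentially only the heights $u\leq e^{Cn}\lambda$ matter, and the factor $\sqrt n$ is the square root of the logarithmic length of this range. The energy estimate combined with them is a classical tool of Littlewood--Paley theory; see~\cite{Me}, and see~\cite{LLL} for a recent geometry-independent weak type bound for the $g$-function. The lower bounds use random configurations of points. Blurred by a Gaussian, such a configuration passes abruptly from separated bumps to an almost constant function. The same phenomenon lies behind the smoothing parameter of a lattice~\cite{MR}.

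Sections~\ref{sec:prelim} and~\ref{sec:proj} contain the background and the definitions, and Section~\ref{sec:results} the statements. Estimates for the semigroups are collected in Section~\ref{sec:kernel}. The absorption lemmas and the random construction are in Section~\ref{sec:aux}. The three theorems are proved in the last three sections.

\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ stand for positive absolute constants. In particular they never depend on $n$ or $M$. The manifold $M$ is connected, $dx$ is its volume measure, and $|F|$ is the volume of $F$.

If $T$ is bounded on $L^2$, then $\wn{T}$ is the least $W\in[0,\infty]$ such that
\[
    \gamma\,|\{|Tf|>\gamma\}|\leq W\|f\|_1,
    \qquad f\in L^1\cap L^2,\quad\gamma>0.
\]
Passing to an almost everywhere convergent subsequence and using Fatou's lemma, we see that
\begin{equation}\label{eq:Fatou}
    T_j\to T\ \text{strongly on }L^2
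    \quad\Longrightarrow\quad
    \wn{T}\leq\liminf_{j\to\infty}\wn{T_j}.
\end{equation}

\subsection{The heat semigroup}

The operators $H_t$ have positive symmetric kernels and satisfy $H_t1=1$. We use three known facts.

The first is the inequality of Li and Yau~\cite{LY}: if $0\leq f\in L^1\cap L^2$ and $f\neq0$, then
\begin{equation}\label{eq:LiYau}
    \Delta\log H_tf\geq-\frac{n}{2t}.
\end{equation}
The second is Hamilton's gradient estimate~\cite{Ha}, proved for noncompact manifolds in~\cite{Ko}: if $0\leq g\leq1$ and $g\neq0$, then
\begin{equation}\label{eq:Hamilton}
    t|\nabla H_tg|^2\leq(H_tg)^2\log\frac1{H_tg}.
\end{equation}
The third is minimality~\cite[Chapter~8]{Gr}: if $Z\geq0$ is smooth on $M\times[0,s]$ and $\partial_\tau Z\geq\Delta Z$, then
\begin{equation}\label{eq:minimal}
    H_sZ(\cdot,0)\leq Z(\cdot,s).
\end{equation}

On $\R^n$ the kernel of $H_t$ is $h_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. For a unit vector $\theta$,
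\begin{equation}\label{eq:Gauss}
    \|\theta\cdot\nabla h_t\|_1=(\pi t)^{-1/2},\qquad
    \|h_t\|_2^2=(8\pi t)^{-n/2},\qquad
    \|\partial_ih_t\|_2^2=\frac{(8\pi t)^{-n/2}}{4t}.
\end{equation}

\subsection{The Poisson semigroup}

The subordination formula reads
\[
    P_t=\int_0^\infty H_s\,\eta_t(s)\,ds,
    \qquad
    \eta_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/4s}.
\]
Under the probability measure $\eta_t(s)\,ds$, the variable $w=t^2/4s$ has density $(\pi w)^{-1/2}e^{-w}$ and mean $1/2$. Moreover,
\begin{equation}\label{eq:eta}
    t\partial_t\eta_t=(1-2w)\eta_t,\qquad
    s\partial_s\eta_t=(w-\tfrac32)\eta_t,\qquad
    \eta_t=2e^{-3w/4}\eta_{t/2}.
\end{equation}
On $\R^n$ we write $p_t$ for the kernel of $P_t$.

For $0\leq f\in L^1\cap L^2$, put
\[
    \mathcal Mf(x)=\sup_{t>0}\frac1t\int_0^tH_sf(x)\,ds.
\]
Comparison with this function, in order to track the dimension, goes back to~\cite{SS}.

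\begin{lemma}\label{lem:maximal}
For all $\alpha,t>0$,
\[
    |\{\mathcal Mf>\alpha\}|\leq\frac2\alpha\|f\|_1,\qquad
    P_tf\leq2\mathcal Mf,\qquad
    H_tf\leq4n\,\mathcal Mf.
\]
\end{lemma}

\begin{proof}
The first inequality is the Hopf--Dunford--Schwartz maximal theorem~\cite[Section~VIII.7]{DS}. Integration by parts and~\eqref{eq:eta} give
\[
    P_tf\leq\mathcal Mf\int_0^\infty s|\partial_s\eta_t(s)|\,ds\leq2\mathcal Mf.
\]
By~\eqref{eq:LiYau}, $\partial_s\log H_sf\geq-n/2s$. Hence $H_sf\geq e^{-1/2}H_tf$ for $t\leq s\leq t+t/n$. Integrating over these $s$, we get $e^{-1/2}(t/n)H_tf\leq2t\,\mathcal Mf$.
\end{proof}

\subsection{Poisson point processes}

Let $\Pi$ be a Poisson point process on $\R^n$ with constant intensity $\nu$; see~\cite{LP}. For real $k\in L^1$, the sum $\sum_{y\in\Pi}k(y)$ has mean $\nu\int k$ and variance $\nu\int k^2$. The Poincar\'e inequality~\cite[Theorem~18.7]{LP} states that every square integrable functional $Y$ satisfies
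\begin{equation}\label{eq:Poincare}
    \operatorname{Var}Y(\Pi)
    \leq\nu\int_{\R^n}\EE\,|Y(\Pi\cup\{y\})-Y(\Pi)|^2\,dy.
\end{equation}

\begin{lemma}\label{lem:odd}
Let $k\in L^1(\R^n)$ be real and odd, and let $B$ be a ball centered at $0$ with $\nu|B|\leq1$. Then
\[
    \EE\Big|\sum_{y\in\Pi}k(y)\Big|\geq\frac\nu e\int_B|k|.
\]
\end{lemma}

\begin{proof}
The sum over $\Pi\setminus B$ has mean zero and is independent of $\Pi\cap B$. By Jensen's inequality, the left-hand side is at least $\EE|\sum_{y\in\Pi\cap B}k(y)|$. With probability $\nu|B|e^{-\nu|B|}$ the ball contains exactly one point, which is then uniformly distributed.
\end{proof}

\section{Projections of martingale transforms}\label{sec:proj}

In~\eqref{eq:S}, $A$ is a measurable field of endomorphisms of the complexified tangent spaces of $M$. In~\eqref{eq:T} it acts on those of $M\times(0,\infty)$. We write $\|A\|_\infty$ for the essential supremum of its operator norm. The following notation lets us treat both cases together:
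\[
\begin{array}{lllll}
    \text{heat case:}&Q_t=H_t,&D=\nabla_x,&\varsigma(t)=2,&\mathcal T_A=S_A;\\[2pt]
    \text{Poisson case:}&Q_t=P_t,&D=\nabla_{x,t},&\varsigma(t)=2t,&\mathcal T_A=T_A.
\end{array}
\]
Let $d\sigma=\varsigma(t)\,dx\,dt$. By the spectral theorem,
\begin{equation}\label{eq:L2}
    \int|DQ_tf|^2\,d\sigma\leq\|f\|_2^2.
\end{equation}
Therefore $\mathcal T_A$ is a well-defined bounded operator on $L^2$, and
\begin{equation}\label{eq:bilinear}
    \Big|\int_M\mathcal T_Af\;\phi\,dx\Big|
    \leq\|A\|_\infty\int|DQ_tf|\,|DQ_t\phi|\,d\sigma.
\end{equation}

Now let $\Lambda$ be a symmetric L\'evy measure on $\R^n$ or $\Z^n$. Let $U_t$ be the convolution semigroup whose symbol is
\[
    \exp\Big(-t\int(1-\cos y\cdot\zeta)\,\Lambda(dy)\Big),
\]
and put $d_yf=f(\cdot+y)-f$.

\begin{definition}\normalfont
For a bounded measurable function $\psi(x,y,t)$, the operator $S_\psi^\Lambda$ is given by
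\[
    \int S^\Lambda_\psi f\;g\,dx
    =\int_0^\infty\!\!\iint\psi(x,y,t)\,d_yU_tf(x)\,d_yU_tg(x)\,\Lambda(dy)\,dx\,dt.
\]
\end{definition}

These are the projections of~\cite{AB} for a symmetric pure jump process. By Plancherel's theorem, $\int_0^\infty\iint|d_yU_tf|^2\,\Lambda(dy)\,dx\,dt\leq\|f\|_2^2$. Hence
\begin{equation}\label{eq:LevyL2}
    \|S_\psi^\Lambda f\|_2^2
    \leq\int_0^\infty\!\!\iint|\psi|^2|d_yU_tf|^2\,\Lambda(dy)\,dx\,dt.
\end{equation}
In particular, if $\psi_j\to\psi$ boundedly and almost everywhere, then $S^\Lambda_{\psi_j}\to S^\Lambda_\psi$ strongly on $L^2$.

\section{Statement of the results}\label{sec:results}

The main theorem determines the dependence on the dimension. The suprema are taken over all $A$ with $\|A\|_\infty\leq1$.

\begin{theorem}\label{theo:main}
There are absolute constants $C,c>0$ such that, for every $n\geq1$ and for $M=\R^n$,
\[
    c\sqrt n\leq\sup_A\wn{T_A}\leq C\sqrt n,
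    \qquad
    c\sqrt n\leq\sup_A\wn{S_A}\leq C\sqrt n.
\]
The lower bounds remain true if $A$ is required to be real and diagonal. The upper bounds hold on every complete $n$-dimensional Riemannian manifold with nonnegative Ricci curvature.
\end{theorem}

The matrices in our examples depend on $x$. We make no claim about the optimal growth when $A$ depends on $t$ alone.

The second theorem identifies the power of the logarithm that restores independence of the dimension.

\begin{theorem}\label{theo:Orlicz}
There is an absolute constant $C$ such that, on every complete Riemannian manifold with nonnegative Ricci curvature,
\begin{equation}\label{eq:Orlicz}
    |\{|T_Af|>\lambda\}|
    \leq C\int_M\frac{|f|}\lambda\log^{1/2}\Big(e+\frac{|f|}\lambda\Big)\,dx
\end{equation}
for $\|A\|_\infty\leq1$, $f\in L^1\cap L^2$, and $\lambda>0$. If $1/2$ is replaced by a smaller exponent, the inequality does not hold on $\R^n$ with a constant independent of $n$.
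\end{theorem}

For jump processes, fixing the dimension does not help.

\begin{theorem}\label{theo:Levy}
There are a symmetric L\'evy measure $\Lambda$ on $\R$ and a bounded continuous real function $\psi(x,y,t)$, vanishing for $t\geq2$, such that $S_\psi^\Lambda$ is not of weak type $(1,1)$.
\end{theorem}

\section{Semigroup estimates}\label{sec:kernel}

In this section and in Section~\ref{sec:absorption} we assume that $0\leq f\in L^1\cap L^2$ and $f\neq0$. We write $u(x,t)=u_t(x)=Q_tf(x)$. This function is smooth and positive.

\begin{lemma}\label{lem:energy}
For every Borel function $\omega\geq0$ on $[0,\infty)$,
\[
    \int\omega(u)|Du|^2\,d\sigma\leq2\|f\|_1\int_0^\infty\omega(r)\,dr.
\]
\end{lemma}

\begin{proof}
This is an inequality between two Radon measures on $[0,\infty)$, so we may assume that $\omega$ is continuous and compactly supported. Put
\[
    \Phi(r)=\int_0^r(r-q)\omega(q)\,dq,
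    \qquad
    m(t)=\int_M\Phi(u_t)\,dx.
\]
Then $0\leq m\leq\|\omega\|_1\|f\|_1$, and $m$ is nonincreasing by Jensen's inequality. The map $t\mapsto u_t$ is smooth with values in the $L^2$ domain of $\Delta$. Since $\Phi'$ is $C^1$ and Lipschitz and $\Phi'(0)=0$, we may differentiate $m$ and integrate by parts.

In the heat case $-m'(t)=\int_M\omega(u)|\nabla u|^2\,dx$, and integration in $t$ gives the claim. In the Poisson case $\partial_t^2u=-\Delta u$, so $m''(t)=\int_M\omega(u)|Du|^2\,dx$. For $0<a<b$,
\[
    \int_a^b(t-a)m''(t)\,dt=(b-a)m'(b)-m(b)+m(a)\leq\|\omega\|_1\|f\|_1.
\]
Let $a\to0$ and $b\to\infty$.
\end{proof}

\begin{lemma}\label{lem:gradient}
If $E\subseteq M$ is measurable and $|\phi|\leq\one_E$, then
\[
    \varsigma(t)\,|DQ_t\phi|^2\leq\frac Ct\,(Q_t\one_E)^{3/2}.
\]
\end{lemma}

\begin{proof}
Splitting $\phi$ into four parts, we may assume that $0\leq\phi\leq\one_E$. Since $r^{1/2}\log(1/r)\leq1$ on $(0,1]$, estimate~\eqref{eq:Hamilton} gives
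\[
    |\nabla H_s\phi|\leq s^{-1/2}(H_s\one_E)^{3/4}.
\]
This proves the heat case. In the Poisson case we also use $H_s\phi\leq(H_s\one_E)^{3/4}$. By~\eqref{eq:eta} and H\"older's inequality,
\[
    t|DP_t\phi|
    \leq\int_0^\infty\big(2w^{1/2}+|1-2w|\big)(H_s\one_E)^{3/4}\eta_t(s)\,ds
    \leq C(P_t\one_E)^{3/4},
\]
because all positive moments of $w$ are finite and independent of $t$.
\end{proof}

The next lemma says that Brownian motion started where $H_{s'}f$ is very large is unlikely to reach a set on which the heat extension stays small.

\begin{lemma}\label{lem:tail}
Assume that $H_rf\leq\lambda$ on $E$ for all $r>0$. Then, for all $s,s'>0$,
\[
    H_s\one_E\leq\Big(1+\frac s{s'}\Big)^n\frac\lambda{H_{s'}f}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\log H_rf$, so that $\partial_r\ell=\Delta\ell+|\nabla\ell|^2$. By~\eqref{eq:LiYau},
\[
    (\partial_r+\Delta)e^{-\ell}=-2e^{-\ell}\Delta\ell\leq\frac nr\,e^{-\ell}.
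\]
Hence $(\partial_r+\Delta)(r^{-n}e^{-\ell})\leq0$. Substituting $r=s+s'-\tau$, we see that
\[
    Z(\cdot,\tau)=\frac{(s+s'-\tau)^{-n}}{H_{s+s'-\tau}f},
    \qquad0\leq\tau\leq s,
\]
satisfies $\partial_\tau Z\geq\Delta Z$. Since $Z(\cdot,0)\geq\lambda^{-1}(s+s')^{-n}\one_E$, the assertion follows from~\eqref{eq:minimal}.
\end{proof}

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{Absorption estimates}\label{sec:absorption}

Fix $\lambda>0$ and a measurable set $E\subseteq M$ such that
\begin{equation}\label{eq:E}\tag{E}
    Q_tf(x)\leq\lambda,\qquad x\in E,\quad t>0.
\end{equation}
Sometimes we need the condition
\begin{equation}\label{eq:H}\tag{H}
    H_tf(x)\leq\lambda,\qquad x\in E,\quad t>0,
\end{equation}
which implies~\eqref{eq:E} in both cases. Put $\rho_t=(u_t-\lambda)_+$.

The difference $Q_r\rho_t-\rho_{t+r}$ corresponds to $H_rf-K_rf$ in the perturbation formula. It is nonnegative, and its integral is the mass absorbed between the times $t$ and $t+r$.

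\begin{lemma}\label{lem:absorption}
Assume~\eqref{eq:E}. For every $a>0$,
\[
    \int_0^\infty\!\!\int_M\rho_t\,Q_{at}\one_E\,dx\,\frac{dt}t
    \leq\log(1+a)\,\|f\|_1.
\]
\end{lemma}

\begin{proof}
Let $m(t)=\int_M\rho_t\,dx$, so that $0\leq m\leq\|f\|_1$. Jensen's inequality gives $Q_r\rho_t\geq\rho_{t+r}$, and $\rho_{t+r}$ vanishes on $E$. By the symmetry of $Q_r$,
\[
    \int_M\rho_t\,Q_r\one_E\,dx
    =\int_E(Q_r\rho_t-\rho_{t+r})\,dx
    \leq\int_M(Q_r\rho_t-\rho_{t+r})\,dx
    =m(t)-m(t+r).
\]
Take $r=at$. For $0<\varepsilon<R$,
\[
    \int_\varepsilon^R\big(m(t)-m((1+a)t)\big)\frac{dt}t
    \leq\int_\varepsilon^{(1+a)\varepsilon}m(t)\,\frac{dt}t
    \leq\log(1+a)\,\|f\|_1.\qedhere
\]
\end{proof}

For $K\geq2$, define
\[
    J(K)=\iint_{\{u>K\lambda\}}u\,(Q_t\one_E)^{3/2}\,dx\,\frac{dt}t.
\]
On the domain of integration $u\leq2\rho$. Thus, under~\eqref{eq:E}, Lemma~\ref{lem:absorption} gives
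\begin{equation}\label{eq:J2}
    J(2)\leq\iint_{\{u>2\lambda\}}u\,Q_t\one_E\,dx\,\frac{dt}t\leq2\|f\|_1.
\end{equation}
The following refinement shows that large heights contribute little.

\begin{lemma}\label{lem:weighted}
Assume~\eqref{eq:H}, and put $K_j=e^{5jn}$. Then
\[
    J(K_j)\leq C2^{-j/2}\|f\|_1,\qquad j=1,2,\ldots.
\]
\end{lemma}

\begin{proof}
In the heat case, Lemma~\ref{lem:tail} with $s=s'=t$ shows that $H_t\one_E\leq2^n/K_j\leq2^{-j}$ on $\{u>K_j\lambda\}$. It remains to apply~\eqref{eq:J2}.

In the Poisson case, put $R=2^j$. Let $X_1$ be the set of those $(x,t)$ with $u(x,t)>K_j\lambda$ for which
\[
    \int_0^{t^2/R^2}H_sf(x)\,\eta_t(s)\,ds\geq\frac12u(x,t),
\]
and let $X_2=\{u>K_j\lambda\}\setminus X_1$.

Let $(x,t)\in X_1$. For $s\leq t^2/R^2$ we have $w\geq R^2/4$, so the last identity in~\eqref{eq:eta} yields
\[
    u(x,t)\leq4e^{-3R^2/16}u(x,t/2).
\]
The same identity gives $u(x,t/2)\geq u(x,t)/2>2\lambda$. Hence $u(x,t/2)\leq2\rho_{t/2}(x)$. By Lemma~\ref{lem:absorption} with $a=2$, the contribution of $X_1$ to $J(K_j)$ is at most
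\[
    8e^{-3R^2/16}\int_0^\infty\!\!\int_M\rho_{t/2}\,P_t\one_E\,dx\,\frac{dt}t
    \leq C2^{-j}\|f\|_1.
\]

Let $(x,t)\in X_2$. Since $\eta_t$ is a probability density, there is $s'\geq t^2/R^2$ with $H_{s'}f(x)>K_j\lambda/2$. For $s\leq R^2t^2$, Lemma~\ref{lem:tail} gives
\[
    H_s\one_E(x)\leq\frac{2(1+R^4)^n}{K_j}\leq2\Big(\frac2e\Big)^{5jn}\leq2^{1-j}.
\]
Also $\int_{R^2t^2}^\infty\eta_t(s)\,ds\leq1/R$. Therefore $P_t\one_E(x)\leq3\cdot2^{-j}$. By~\eqref{eq:J2}, the contribution of $X_2$ is at most $C2^{-j/2}\|f\|_1$.
\end{proof}

\begin{proposition}\label{prop:bilinear}
Let $\phi\in L^2$ satisfy $|\phi|\leq\one_E$. The inequality
\[
    \int|Du|\,|DQ_t\phi|\,d\sigma
    \leq2(\lambda\|f\|_1)^{1/2}\|\phi\|_2+C\sqrt\vartheta\,\|f\|_1
\]
holds in each of the following situations:
\begin{enumerate}[(a)]
    \item condition~\eqref{eq:E} holds, $\vartheta\geq1$, and $f\leq e^\vartheta\lambda$;
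    \item condition~\eqref{eq:H} holds and $\vartheta=n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $v=Q_t\phi$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:energy} with $\omega=\one_{[0,2\lambda]}$, and~\eqref{eq:L2},
\[
    \int_{\{u\leq2\lambda\}}|Du|\,|Dv|\,d\sigma\leq2(\lambda\|f\|_1)^{1/2}\|\phi\|_2.
\]
Let $2\leq K<K'$ and $X=\{K\lambda<u\leq K'\lambda\}$. We use Lemma~\ref{lem:energy} with $\omega(r)=r^{-1}\one_{(K\lambda,K'\lambda]}(r)$, and Lemma~\ref{lem:gradient}, to obtain
\begin{equation}\label{eq:layer}
\begin{aligned}
    \int_X|Du|\,|Dv|\,d\sigma
    &\leq\Big(\int_X\frac{|Du|^2}u\,d\sigma\Big)^{1/2}
    \Big(\int_Xu|Dv|^2\,d\sigma\Big)^{1/2}\\
    &\leq C\Big(\|f\|_1\log\frac{K'}K\Big)^{1/2}J(K)^{1/2}.
\end{aligned}
\end{equation}

In case (a) we have $u\leq e^\vartheta\lambda$. It suffices to take $K=2$ and $K'=e^\vartheta$, and to apply~\eqref{eq:J2}.

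In case (b), put $K_0=2$ and apply~\eqref{eq:layer} with $K=K_j$ and $K'=K_{j+1}$. Since $\log(K_{j+1}/K_j)\leq5n$, estimate~\eqref{eq:J2} and Lemma~\ref{lem:weighted} bound the $j$th term by $C\sqrt n\,2^{-j/4}\|f\|_1$. Now sum over $j\geq0$.
\end{proof}

\subsection{A random construction}

Here $M=\R^n$. Let $\Pi$ be the Poisson point process with intensity
\[
    \nu=(15\pi)^{-n/2},
    \qquad\text{and let}\qquad
    F(x)=\sum_{y\in\Pi}h_{1/10}(x-y).
\]
By~\eqref{eq:Gauss}, for every $x$,
\begin{equation}\label{eq:Fmoments}
    \EE F(x)=\nu,\qquad
    \EE F(x)^2=\nu^2+\nu\|h_{1/10}\|_2^2\leq C^n\nu^2.
\end{equation}
Thus, for every cube $\mathbf C$, the function $F\one_{\mathbf C}$ is almost surely in $L^1\cap L^2$.

\begin{proposition}\label{prop:random}
There are absolute constants $n_0$ and $c>0$ with the following property. For $n\geq n_0$, in the heat case and in the Poisson case, there exist a number $\gamma\geq c\nu\sqrt n$, a cube $\mathbf C$, and a random real diagonal matrix function $A$ with $\|A\|_\infty\leq1$, such that
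\[
    \EE\,\big|\{|\mathcal T_A(F\one_{\mathbf C})|>\gamma\}\big|\geq\frac{|\mathbf C|}{25}.
\]
In the heat case $A$ vanishes unless $1\leq t\leq11/10$.
\end{proposition}

\begin{proof}
Let $q_t$ be the kernel of $Q_t$, and put $k_t=q_t*h_{1/10}$. In the heat case, set $I=[1,11/10]$ and $\xi=1$. In the Poisson case, set $I=[\tau,2\tau]$ and $\xi=1/\tau$, where $\tau\geq1$ is an absolute constant to be fixed below. Define
\[
    g_i(z,t)=\partial_iq_t*F(z)=\sum_{y\in\Pi}\partial_ik_t(z-y),
    \qquad
    a_i(z,t)=\one_I(t)\sin(\xi z_i)\operatorname{sgn}g_i(z,t).
\]
Let $A$ be diagonal with entries $a_1,\ldots,a_n$, and with last entry $0$ in the Poisson case. For $\varphi\in L^1\cap L^2$,
\begin{equation}\label{eq:explicit}
    \mathcal T_A\varphi
    =-\int_I\sum_{i=1}^n\partial_iq_t*\big(a_i(\cdot,t)\,(\partial_iq_t*\varphi)\big)\,\varsigma(t)\,dt.
\end{equation}
The right-hand side is dominated by $\Gamma*|\varphi|$, where
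\[
    \Gamma=\int_I\sum_{i=1}^n|\partial_iq_t|*|\partial_iq_t|\,\varsigma(t)\,dt\in L^1(\R^n).
\]
It therefore makes sense for $\varphi=F$, and then equals
\[
    Y=-\int_I\sum_{i=1}^n\partial_iq_t*b_i(\cdot,t)\,\varsigma(t)\,dt,
    \qquad
    b_i(z,t)=\sin(\xi z_i)\,|g_i(z,t)|.
\]
The law of $b=(b_1,\ldots,b_n)$ is invariant under translations by $2\pi\xi^{-1}\Z^n$. We denote the mean of a periodic function over a period cube by $\operatorname{Av}$.

\emph{Step 1: the expectation of $Y$.}
The number $\mu(t)=\EE|g_i(z,t)|$ does not depend on $z$ or $i$. Let $B$ be the ball $\{|y|^2\leq2.7\,n\}$. The volume of a ball of radius $R$ is at most $(2\pi eR^2/n)^{n/2}$, and $5.4\,e<15$. Hence $\nu|B|\leq1$.

Let $11/10\leq s\leq12/10$, and let $X$ be a random vector with density $h_s$. Then $\EE|X|^2=2sn\leq2.4\,n$. By Chebyshev's inequality, $\mathbb P(X\notin B)\to0$ as $n\to\infty$, uniformly in $s$. Since $|\partial_1h_s|=|x_1|h_s/2s$, the Cauchy--Schwarz inequality gives, for large $n$,
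\[
    \int_B|\partial_1h_s|
    \geq(\pi s)^{-1/2}-(2s)^{-1/2}\,\mathbb P(X\notin B)^{1/2}\geq\frac13.
\]
At a given point, the functions $\partial_1h_s$, $s>0$, all have the same sign. So in the Poisson case $|\partial_1k_t|=\int_0^\infty|\partial_1h_{s+1/10}|\,\eta_t(s)\,ds$. Lemma~\ref{lem:odd} now shows that, for $t\in I$,
\[
    \mu(t)\geq\frac\nu{3e}\quad\text{(heat case)},
    \qquad
    \mu(t)\geq\frac\nu{3e}\int_1^{11/10}\eta_t(s)\,ds\quad\text{(Poisson case)}.
\]
The function $\sin(\xi z_i)$ is an eigenfunction of $Q_t$, and therefore
\begin{equation}\label{eq:mean}
    \EE Y(x)=-\beta\sum_{i=1}^n\cos(\xi x_i).
\end{equation}
Here $\beta=2\int_Ie^{-t}\mu(t)\,dt$ in the heat case, while in the Poisson case
\begin{equation}\label{eq:beta}
    \beta=2\int_I\xi t\,e^{-\xi t}\mu(t)\,dt\geq\frac12\int_I\mu(t)\,dt.
\end{equation}
Once $\tau$ is fixed, we have $\beta\geq c\nu$ in both cases.

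\emph{Step 2: the fluctuations of $Y$.}
We claim that, for large $n$,
\begin{equation}\label{eq:fluct}
    \operatorname{Av}\EE|Y-\EE Y|\leq\frac{\beta\sqrt n}{200}.
\end{equation}

Consider the heat case. Adding a point $y$ to $\Pi$ changes $|g_i(z,t)|$ by at most $|\partial_ik_t(z-y)|$. It thus changes $Y(x)$ by at most $G(x-y)$, where
\[
    G=2\int_I\sum_{i=1}^n|\partial_ih_t|*|\partial_ih_{t+1/10}|\,dt.
\]
Each convolution is a product of functions of one variable. In the variable $x_i$ the factor has $L^2(\R)$ norm at most $C$. In each of the other $n-1$ variables it is the heat kernel at time $2t+1/10\geq2$. By~\eqref{eq:Gauss},
\begin{equation}\label{eq:G}
    \|G\|_2\leq Cn(16\pi)^{-n/4}.
\end{equation}
Since $G\in L^1\cap L^2$ and $|Y(x)|\leq\sum_{y\in\Pi}G(x-y)$, the variable $Y(x)$ is square integrable. From~\eqref{eq:Poincare},
\begin{equation}\label{eq:variance}
    \EE|Y(x)-\EE Y(x)|\leq\nu^{1/2}\|G\|_2\leq Cn\Big(\frac{15}{16}\Big)^{n/4}\nu.
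\end{equation}
As $\beta\geq c\nu$, this proves~\eqref{eq:fluct}.

In the Poisson case, write $p_t=p_t'+p_t''$, where $p_t'=\int_0^2h_s\eta_t(s)\,ds$. Split the outer kernel in the formula for $Y$ accordingly, so that $Y=Y'+Y''$.

The law of the vector $g=(g_1,\ldots,g_n)$ at a given point is rotation invariant. The average of $|\theta_1|$ over the unit sphere is at least $(3n)^{-1/2}$. Hence
\[
    \EE|b(z,t)|\leq\EE|g(z,t)|\leq\sqrt{3n}\,\mu(t).
\]
By periodicity, Tonelli's theorem, and the first identity in~\eqref{eq:Gauss},
\[
    \operatorname{Av}_x\EE\int_{\R^n}|\nabla h_s(z)\cdot b(x-z,t)|\,dz
    =\operatorname{Av}_x\EE\int_{\R^n}|\nabla h_s(z)\cdot b(x,t)|\,dz
    \leq\sqrt{\frac{3n}{\pi s}}\,\mu(t).
\]
A direct computation gives $t\int_0^2s^{-1/2}\eta_t(s)\,ds=2\pi^{-1/2}e^{-t^2/8}$. Together with~\eqref{eq:beta}, this yields
\[
    \operatorname{Av}\EE|Y'|\leq Ce^{-\tau^2/8}\beta\sqrt n,
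\]
with $C$ independent of $\tau$. We fix $\tau$ so that $Ce^{-\tau^2/8}\leq1/800$. Then
\[
    \operatorname{Av}\EE|Y'-\EE Y'|\leq\frac{\beta\sqrt n}{400}.
\]

For $Y''$ we repeat the argument of the heat case with
\[
    G=2\int_I\sum_{i=1}^n|\partial_ip_t''|*|\partial_ik_t|\,t\,dt.
\]
By~\eqref{eq:Gauss}, $\|\partial_ip_t''\|_2\leq(16\pi)^{-n/4}$ and $\|\partial_ik_t\|_1\leq\|\partial_ih_{1/10}\|_1\leq C$. So~\eqref{eq:G} holds again, and~\eqref{eq:variance} holds for $Y''$. This completes the proof of~\eqref{eq:fluct}.

\emph{Step 3: truncation.}
Let $\mathbf C=[0,2\pi L/\xi)^n$, where $L$ is a positive integer. By~\eqref{eq:explicit},
\[
    |Y-\mathcal T_A(F\one_{\mathbf C})|\leq\Gamma*(F\one_{\R^n\setminus\mathbf C}).
\]
Consequently,
\[
    \frac1{|\mathbf C|}\,\EE\int_{\mathbf C}|Y-\mathcal T_A(F\one_{\mathbf C})|\,dx
    \leq\nu\int_{\R^n}\Gamma(z)\frac{|\mathbf C\setminus(\mathbf C+z)|}{|\mathbf C|}\,dz,
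\]
which tends to $0$ as $L\to\infty$. By~\eqref{eq:fluct}, we can choose $L$ so that
\begin{equation}\label{eq:close}
    \EE\int_{\mathbf C}|\mathcal T_A(F\one_{\mathbf C})-\EE Y|\,dx
    \leq\frac{\beta\sqrt n}{100}\,|\mathbf C|.
\end{equation}

Put $\gamma=\beta\sqrt n/4$. The sum in~\eqref{eq:mean} has second moment $n/2$ and fourth moment at most $3n^2/4$ with respect to normalized measure on $\mathbf C$. By the Paley--Zygmund inequality, $|\EE Y|\geq2\gamma$ on a subset of $\mathbf C$ of measure at least $|\mathbf C|/12$. By~\eqref{eq:close}, the subset of $\mathbf C$ on which $|\mathcal T_A(F\one_{\mathbf C})-\EE Y|\geq\gamma$ has expected measure at most $|\mathbf C|/25$. Since $\frac1{12}-\frac1{25}\geq\frac1{25}$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

\subsection{Proof of the lower bounds}

On $\R^n$ the identity matrix gives the identity operator. This settles the dimensions $n<n_0$.

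Let $n\geq n_0$, and let $W$ be the supremum of $\wn{\mathcal T_A}$ over the realizations of the matrix function from Proposition~\ref{prop:random}. Taking expectations in the weak type inequality and using~\eqref{eq:Fmoments}, we obtain
\[
    \frac{\gamma|\mathbf C|}{25}\leq W\,\EE\|F\one_{\mathbf C}\|_1=W\nu|\mathbf C|.
\]
Hence $W\geq c\sqrt n$.

\subsection{Proof of the upper bounds}

Let $\|A\|_\infty\leq1$ and $\gamma>0$. By linearity it is enough to consider $0\leq f\in L^1\cap L^2$ with $f\neq0$. Put
\[
    E=\{\mathcal Mf\leq\gamma/\sqrt n\},\qquad\lambda=4\sqrt n\,\gamma.
\]
By Lemma~\ref{lem:maximal}, condition~\eqref{eq:H} holds and
\begin{equation}\label{eq:exceptional}
    \gamma|M\setminus E|\leq2\sqrt n\,\|f\|_1.
\end{equation}
The set $E'=E\cap\{|\mathcal T_Af|>\gamma\}$ has finite measure, because $\mathcal T_Af\in L^2$. Choose $\phi$ with $|\phi|=\one_{E'}$ and $\phi\,\mathcal T_Af=|\mathcal T_Af|\one_{E'}$. By~\eqref{eq:bilinear} and Proposition~\ref{prop:bilinear}(b),
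\[
\begin{aligned}
    \gamma|E'|
    &\leq2\big(\lambda\|f\|_1|E'|\big)^{1/2}+C\sqrt n\,\|f\|_1\\
    &\leq\frac12\gamma|E'|+\frac{2\lambda}\gamma\|f\|_1+C\sqrt n\,\|f\|_1.
\end{aligned}
\]
Since $\lambda/\gamma=4\sqrt n$, we get $\gamma|E'|\leq C\sqrt n\,\|f\|_1$. Adding~\eqref{eq:exceptional} finishes the proof of Theorem~\ref{theo:main}.

\section{Proof of Theorem \ref{theo:Orlicz}}

\subsection{Proof of the inequality}

We may again assume that $f\geq0$. Put $f_0=f\one_{\{f\leq e\lambda\}}$, and for $k\geq1$ let $f_k$ be the restriction of $f$ to the set where $2^{k-1}<\log(f/\lambda)\leq2^k$. Then $f=\sum_kf_k$ in $L^2$, and
\[
    N:=\sum_{k\geq0}2^{k/2}\|f_k\|_1
    \leq\sqrt2\int_Mf\log^{1/2}\Big(e+\frac f\lambda\Big)\,dx.
\]
We may assume that $N<\infty$.

Let $E=\{\mathcal Mf\leq\lambda/2\}$. By Lemma~\ref{lem:maximal}, $\lambda|M\setminus E|\leq4N$, and condition~\eqref{eq:E} holds in the Poisson case for each $f_k$. Let $E'=E\cap\{|T_Af|>\lambda\}$, and choose $\phi$ as in the preceding section. We apply~\eqref{eq:bilinear} and Proposition~\ref{prop:bilinear}(a), with $\vartheta=2^k$, to each nonzero $f_k$. This gives
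\[
    \lambda|E'|\leq2(\lambda|E'|)^{1/2}\sum_{k\geq0}\|f_k\|_1^{1/2}+CN.
\]
By the Cauchy--Schwarz inequality, the sum is at most $CN^{1/2}$. Thus $\lambda|E'|\leq CN$, and~\eqref{eq:Orlicz} follows.

\subsection{Optimality of the exponent}

Suppose that~\eqref{eq:Orlicz} holds on every $\R^n$ with an exponent $\alpha<1/2$ and a constant $C_0$ independent of $n$. We may assume that $\alpha\geq0$. Apply the inequality to the data of Proposition~\ref{prop:random} with $\lambda=\gamma$, and take expectations. For large $n$ we have $\gamma\geq\nu$, so
\[
    \frac1{25}\leq\frac{C_0}\gamma\,\EE\Big[F(0)\log^\alpha\Big(e+\frac{F(0)}\nu\Big)\Big].
\]
The function $\log^\alpha(e+r)$ is concave for $r\geq0$. Jensen's inequality for the probability measure $\nu^{-1}F(0)\,d\mathbb P$, together with~\eqref{eq:Fmoments}, bounds the right-hand side by
\[
    \frac{C_0\nu}\gamma\log^\alpha\Big(e+\frac{\EE F(0)^2}{\nu^2}\Big)
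    \leq CC_0\,n^{\alpha-1/2}.
\]
This is impossible for large $n$.

\section{Proof of Theorem \ref{theo:Levy}}

We call a real measurable function $\psi$ admissible if $|\psi|\leq1$ and $\psi=0$ for $t\geq2$. Put
\[
    \mathcal W(\Lambda)=\sup\big\{\wn{S^\Lambda_\psi}:\psi\text{ is admissible}\big\}.
\]
If $\Lambda$ has finite support and $\psi$ is admissible, then
\begin{equation}\label{eq:finite}
    S^\Lambda_\psi f
    =\int_0^2\sum_y\Lambda(\{y\})\,U_td_{-y}\big(\psi(\cdot,y,t)\,d_yU_tf\big)\,dt.
\end{equation}

\subsection{Measures with finite support}

\begin{lemma}\label{lem:line}
For every $N>0$ there is a finitely supported symmetric L\'evy measure $\Lambda$ on $\R$ with $\mathcal W(\Lambda)>N$.
\end{lemma}

\begin{proof}
By the proof of the lower bound in Theorem~\ref{theo:main}, there are $n$ and a real diagonal $A$ on $\R^n$ with $\wn{S_A}>N$, whose entries $a_i$ are bounded by $1$ and vanish unless $1\leq t\leq11/10$. For $h>0$, let
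\[
    \Lambda_h=h^{-2}\sum_{i=1}^n(\delta_{he_i}+\delta_{-he_i}),
    \qquad
    \psi_h(x,\pm he_i,t)=a_i(x,t).
\]
For $t\geq1$, the symbols of the operators $\pm h^{-1}d_{\pm he_i}U_t$ are bounded by $1$. As $h\to0$, they converge pointwise to the symbol of $\partial_iH_t$. So these operators and their adjoints converge strongly on $L^2$, and~\eqref{eq:finite} gives $S^{\Lambda_h}_{\psi_h}\to S_A$ strongly. By~\eqref{eq:Fatou}, $\wn{S^{\Lambda_h}_{\psi_h}}>N$ for some $h$.

This operator acts separately on each coset of $h\Z^n$. On each coset it is an operator of the same kind on $\Z^n$, with L\'evy measure $\Lambda_*=h^{-2}\sum_i(\delta_{e_i}+\delta_{-e_i})$. Integrating over the cosets, we conclude that $\mathcal W(\Lambda_*)>N$.

By~\eqref{eq:LevyL2}, \eqref{eq:Fatou}, and truncation of the function, we can find the following objects on $\Z^n$: an admissible $\psi$ that vanishes for $x$ outside a finite set, a finitely supported $f$, a finite set $X$, and $\gamma>0$, such that
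\[
    |S^{\Lambda_*}_\psi f|>\gamma\ \text{ on }X,
    \qquad
    \gamma\,\#X>N\|f\|_1.
\]
If $\kappa_t$ is the kernel of $U_t$ on $\Z^n$, then $S^{\Lambda_*}_\psi f(x)$ is the finite sum
\begin{equation}\label{eq:sum}
    \sum_{z,y,x'}\Lambda_*(\{y\})f(x')
    \int_0^2\psi(z,y,t)\,d_y\kappa_t(z-x')\,d_y\kappa_t(z-x)\,dt.
\end{equation}

For an integer $m\geq2$, consider the homomorphism $\pi_m(x)=\sum_ix_im^{i-1}$ from $\Z^n$ to $\Z$. Every nonzero element of its kernel has a coordinate of modulus at least $m$. So, for large $m$, it is injective on all the finite sets above, and we use it to carry $\Lambda_*$, $\psi$, $f$, and $X$ to $\Z$. The kernel of the new semigroup at the point $\pi_m(z)$ is $\sum_{z'\in\ker\pi_m}\kappa_t(z+z')$. It is bounded by $1$ and tends to $\kappa_t(z)$ as $m\to\infty$. By~\eqref{eq:sum} and dominated convergence, the new operator applied to the new function exceeds $\gamma$ in modulus on $\pi_m(X)$ when $m$ is large.

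This gives an example on $\Z$. Replacing $f(x)$ and $\psi(x,y,t)$ by $f(\lfloor x\rfloor)$ and $\psi(\lfloor x\rfloor,y,t)$, we obtain one on $\R$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\Lambda$ be a finitely supported symmetric L\'evy measure on $\R$ with $\mathcal W(\Lambda)>N$. There is $\varepsilon>0$ such that $\mathcal W(\Lambda+\Lambda')>N$ for every symmetric L\'evy measure $\Lambda'$ with $\int\min(1,y^2)\,\Lambda'(dy)\leq\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise there are $\Lambda_j'$ with $\int\min(1,y^2)\,\Lambda_j'(dy)\to0$ and $\mathcal W(\Lambda+\Lambda_j')\leq N$. Their semigroups $U_t^j$ tend strongly to the identity, because the symbols tend to $1$.

Choose an admissible $\psi$ with $\wn{S^\Lambda_\psi}>N$. Let $\psi_j$ be $\psi$ multiplied by the density of $\Lambda$ with respect to $\Lambda+\Lambda_j'$. Then $\psi_j$ is admissible, and $S^{\Lambda+\Lambda_j'}_{\psi_j}$ is given by~\eqref{eq:finite} with $U_tU_t^j$ in place of $U_t$. These operators converge strongly to $S_\psi^\Lambda$, which contradicts~\eqref{eq:Fatou}.
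\end{proof}

\subsection{Completion of the proof}

Let $\Lambda^{(\ell)}$ denote the image of a measure $\Lambda$ under $y\mapsto\ell y$. Rescaling space and time shows that
\begin{equation}\label{eq:scaling}
    \mathcal W(r\Lambda^{(\ell)})\geq\mathcal W(\Lambda),
    \qquad r\geq1,\quad\ell>0.
\end{equation}
For $k\geq1$, take $\Lambda_k$ from Lemma~\ref{lem:line} and $\varepsilon_k$ from Lemma~\ref{lem:stable}, both with $N=k$. Put $r_1=\ell_1=1$. For $k\geq2$, choose first $r_k\geq1$ and then $\ell_k>0$ so that
\[
    \sum_{j<k}r_j\Lambda_j(\R)\leq\frac{\varepsilon_kr_k}2,
    \qquad
    r_k\ell_k^2\int y^2\,\Lambda_k(dy)\leq2^{-k}\min_{j<k}\varepsilon_jr_j\ell_j^2.
\]
The measure $\Lambda=\sum_kr_k\Lambda_k^{(\ell_k)}$ is symmetric and has a finite second moment, so it is a L\'evy measure. For each $k$,
\[
    \Lambda=r_k(\Lambda_k+\Lambda_k')^{(\ell_k)},
    \qquad
    \Lambda_k'=\sum_{j\neq k}\frac{r_j}{r_k}\Lambda_j^{(\ell_j/\ell_k)}.
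\]
We bound $\min(1,y^2)$ by $1$ in the terms with $j<k$, and by $y^2$ in the terms with $j>k$. This gives $\int\min(1,y^2)\,\Lambda_k'(dy)\leq\varepsilon_k$. By Lemma~\ref{lem:stable} and~\eqref{eq:scaling}, $\mathcal W(\Lambda)>k$. Hence $\mathcal W(\Lambda)=\infty$.

It remains to find a single continuous coefficient. Let $\mathcal C$ be the Banach space of bounded continuous real functions $\psi(x,y,t)$ that vanish for $t\geq2$, and put $\mathcal N(\psi)=\wn{S^\Lambda_\psi}$. Every admissible function is a limit, almost everywhere for $\Lambda(dy)\,dx\,dt$, of functions from the unit ball of $\mathcal C$. By~\eqref{eq:LevyL2} and~\eqref{eq:Fatou}, $\mathcal N$ is therefore unbounded on this ball. The same two facts show that $\mathcal N$ is lower semicontinuous on $\mathcal C$.

Suppose that $\mathcal N$ is finite everywhere on $\mathcal C$. By Baire's theorem it is bounded on some ball. It is homogeneous and satisfies $\mathcal N(\psi-\psi')\leq2\mathcal N(\psi)+2\mathcal N(\psi')$, so it is then bounded on the unit ball, a contradiction. Thus $\mathcal N(\psi)=\infty$ for some $\psi\in\mathcal C$, and Theorem~\ref{theo:Levy} is proved.

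\end{document}
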